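\documentclass[aps,pra,twocolumn,10pt]{revtex4-1}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\title{Optimal efficiency of frequency conversion in a diamond-type atomic ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest efficiency with which an ensemble of diamond-type atoms can convert weak light is determined for pumps that vary arbitrarily in space and time. If $d_i$ and $d_s$ are the optical depths of the idler and signal transitions, the efficiency never exceeds $d_id_s/[(d_i+4)(d_s+4)]$. With all spontaneous decay included, explicit pump pulse sequences approach this value to within $O(d^{-2})$ for down conversion and $O(d^{-2}\ln d)$ for up conversion. For rubidium parameters at which numerical optimization gave $92\%$, the optimal down conversion efficiency is $98.0\%$. Continuous pumps with one input and one output beam cannot exceed $96.3\%$, and they approach $93.4\%$ in a backward geometry.
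\end{abstract}
\maketitle

\section{Introduction}

Atomic quantum memories work at near-infrared wavelengths, while optical fibers are most transparent in the telecom band. Four-wave mixing on a diamond of atomic levels connects the two \cite{radnaev}. In cold rubidium it has reached an efficiency of $80\%$ for weak coherent light \cite{chen25} and $79\%$ for heralded photons \cite{chen26}.

The scarce resource in such a converter is optical depth. Jen and Kennedy \cite{jk} maximized the efficiency numerically over two Rabi frequencies and three detunings, for constant co-propagating pumps. They found about $92\%$ at an optical depth of $150$ in their convention, with the lossless behavior of Ref.~\cite{gogyan} recovered only at very large depth. Tseng \textit{et al.} \cite{tseng} repeated the five-parameter search for other sublevels, with pump absorption included. These searches do not say how much of the loss is unavoidable. For the double-$\Lambda$ system, the best spatial profile of resonant, stationary control fields is known in the forward geometry \cite{stefanatos}. The diamond differs in that it has no long-lived coherence and its two probe transitions must share the atomic population.

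Here we optimize the diamond converter over all pump fields, detunings and input pulses. We prove an upper bound valid at every optical depth, and construct a protocol whose loss matches it to leading order, including the constant. In the example of Ref.~\cite{jk} the loss falls from $8\%$ to $2\%$, and our upper and lower bounds differ by less than $3\times10^{-4}$.

Several ingredients come from earlier work. Efficiencies of the same algebraic form as our bound arise in particular schemes: cavity memories \cite{gorshkov1}, backward double-$\Lambda$ mixing \cite{cheng}, and the memory of Everett \textit{et al.} \cite{everett}. From the last we take the idea of coupling a uniform spin wave to both directions of propagation. Moving an optical coherence to another transition with two $\pi$ pulses is the principle of the four-level echo \cite{beavan}, and fast shifts of its wave vector were demonstrated by He \textit{et al.} \cite{he}. Our bound weighs radiation against dissipation, as is done for passive scatterers in Ref.~\cite{miller}.

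Section II gives the upper bounds, Sec.~III treats continuous pumps, and Sec.~IV describes the optimal pulse sequence. Section V discusses the scope of the results. The proofs are collected in the Appendices.

\section{Bounds on up and down conversion efficiency}

We use the levels and the semiclassical weak-probe equations of Ref.~\cite{jk}. Pump a drives $|0\rangle\leftrightarrow|1\rangle$ and pump b drives $|3\rangle\leftrightarrow|2\rangle$. The idler couples to $|0\rangle\leftrightarrow|3\rangle$ and the signal to $|1\rangle\leftrightarrow|2\rangle$, with single-atom couplings $g_i$ and $g_s$. Levels $|1\rangle$, $|3\rangle$ and $|2\rangle$ decay at rates $\gamma_{01}$, $\gamma_{03}$ and $\gamma_2=\gamma_{12}+\gamma_{32}$. We let the pump Rabi frequencies $\Omega_{a,b}$ and the detunings be arbitrary prescribed functions of position and time, and let each probe travel in either direction along the sample.

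The $N$ atoms fill $0<Z<L$ uniformly, and $z=Z/L$. The idler and signal amplitudes, normalized to photon flux, are $u=\sum_\pm u_\pm e^{\pm ik_iZ}$ and $v=\sum_\pm v_\pm e^{\pm ik_sZ}$. Neglecting the transit time $L/c$, they obey
\begin{align}
\pm\partial_z u_\pm&=i\sqrt{\Gamma_i}\,\langle\sigma_{03}e^{\mp ik_iZ}\rangle,\nonumber\\
\pm\partial_z v_\pm&=i\sqrt{\Gamma_s}\,\langle\sigma_{12}e^{\mp ik_sZ}\rangle,
\label{field}
\end{align}
where $\Gamma_{i,s}=N|g_{i,s}|^2L/c$. The brackets denote an average over a thin slice that contains many wavelengths. The atomic equations are given in Appendix \ref{appMB}. We define
\begin{equation}
d_i=4\Gamma_i/\gamma_{03},\qquad d_s=4\Gamma_s/\gamma_2 .
\end{equation}
The unpumped sample transmits a fraction $e^{-d_i}$ of a resonant idler, and the quantity called opd in Ref.~\cite{jk} is $d_i/2$. Orders in $d$ refer to $N\to\infty$ at fixed atomic constants.

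The down conversion efficiency $\eta_{\rm d}$ is the number of signal photons leaving the sample per incident idler photon, and $T_{\rm d}$ is the fraction leaving as idler. The up conversion efficiency $\eta_{\rm u}$ is defined with the two probes interchanged.

To convert light, the atoms must radiate one field that cancels the input and another that forms the output. Each field needs a dipole. A dipole needs population in its upper level, and that population decays. Appendix \ref{appB} turns this observation into the inequality
\begin{equation}
1\geq\eta_{\rm d}+T_{\rm d}+\frac{4}{d_i}\bigl(1-\sqrt{T_{\rm d}}\bigr)^2+\frac{4}{d_s}\eta_{\rm d},
\label{balance}
\end{equation}
which holds for all pumps and all inputs. The terms containing $T_{\rm d}$ add up to at least $4/(d_i+4)$. The same argument applies with $i\leftrightarrow s$, so
\begin{equation}
\eta_{\rm d},\ \eta_{\rm u}\leq\eta_*(d_i,d_s)\equiv\frac{d_i}{d_i+4}\,\frac{d_s}{d_s+4}.
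\label{bound}
\end{equation}

\section{Conversion efficiency with continuous pumps}

Suppose that the pumps are stationary, with any spatial profile, and that the atoms have reached their steady state. A fixed fraction $p$ of them is then in $|0\rangle$ and the rest are in $|1\rangle$. Let the input enter in one direction and the output be collected in one direction. We show in Appendix \ref{appB} that the efficiency is at most $\eta_*(pd_i,(1-p)d_s)$. Minimizing $4/(pd_i)+4/[(1-p)d_s]$ over $p$ then gives
\begin{equation}
\eta_{\rm d},\ \eta_{\rm u}\leq\frac{1}{1+4\bigl(d_i^{-1/2}+d_s^{-1/2}\bigr)^2}.
\label{ceiling}
\end{equation}
The restriction on directions can be dropped if the populations are uniform within each slice. An attenuated pump is one particular profile, so Eq.~(\ref{ceiling}) covers the kinds of converter optimized in Refs.~\cite{jk,tseng}. For $d_i=d_s$ its leading loss is twice that of Eq.~(\ref{bound}).

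Constant pumps can nevertheless improve on the result of Ref.~\cite{jk} if the signal is generated backward, as in double-$\Lambda$ media \cite{cheng}. The pump wave vectors must satisfy
\begin{equation}
\mathbf{k}_a-\mathbf{k}_b=(k_i+k_s)\hat{\mathbf{z}} .
\label{match}
\end{equation}
Since $k_a+k_s=k_b+k_i$, this is possible whenever $k_a\geq k_i$. That is the case in rubidium, where $(\lambda_a,\lambda_i,\lambda_b,\lambda_s)=(780,795,1324,1367)$~nm.

We tune the probes to a single transition between dressed states, the lower of which has weight $x$ in $|1\rangle$. The upper state is chosen so that the two probes couple equally. In the limit of strong pumps, Appendix \ref{appCW} gives
\begin{align}
\eta_{\rm d}&=\eta_{\rm u}=\Bigl(\frac{C}{1+C}\Bigr)^2,\label{cw}\\
\frac1C&=\frac{(1-x)^2+x^2}{2(1-x)^2}\left[\frac{\gamma_{03}+x\gamma_{01}}{(1-x)\Gamma_i}+\frac{\gamma_2+x\gamma_{01}}{x\Gamma_s}\right].\nonumber
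\end{align}

For numerical values we use the rates of Ref.~\cite{jk}, $\gamma_{01}=1.056\gamma_{03}$ and $\gamma_2=0.548\gamma_{03}$. The coupling ratio is not listed there, and we obtain it from the rates and wavelengths as $\Gamma_s/\Gamma_i=\gamma_{12}\lambda_s^2/(\gamma_{03}\lambda_i^2)=1.071$. At opd $=150$ and $x=1/4$, Eq.~(\ref{cw}) gives $0.934$, while the ceiling (\ref{ceiling}) is below $0.963$.

\section{Pulse conversion: the optimal efficiency}

The proof of Eq.~(\ref{bound}) shows what a converter must do to approach it. All atoms must be in $|0\rangle$ while the idler interacts, all must be in $|1\rangle$ while the signal interacts, and the polarization envelope must be uniform along the sample.

The first two conditions suggest absorbing and emitting at different times. Ordinary absorption violates the third. For comparison, a $\Lambda$ memory with optimal storage and backward retrieval loses about $11.6/d$ in our convention \cite{gorshkov2}, whereas Eq.~(\ref{bound}) allows $8/d$ at equal depths. We keep the envelope uniform by repeatedly reversing the direction in which the polarization is phase matched. A few $\pi$ pulses of pump b achieve such a reversal without disturbing the populated levels.

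The down conversion sequence has three steps. All fields are resonant, and the pump pulses are taken to be instantaneous.

(i) For $t<0$ pump a is off. The idler is routed alternately to the two ends of the sample. At each changeover, pump b reverses the wave vector of $\sigma_{03}$.

(ii) At $t=0$ a $\pi$ pulse of each pump moves the population to $|1\rangle$ and turns $\sigma_{03}$ into $\sigma_{12}$. Pump b then sets the wave vector to $\pm k_s\hat{\mathbf z}$.

(iii) For $t>0$ pump a is off and the reversals continue. The signal leaves alternately from the two ends, and a switch can return it to one beam.

The reversals are timed by the dimensionless clock
\begin{equation}
\tau(t)=\begin{cases}\Gamma_it,&t<0,\\[2pt] \Gamma_s\int_0^te^{-\gamma_{01}t'}dt',&t>0.\end{cases}
\label{clock}
\end{equation}
They occur at $\tau=(n+\frac12)h$ for integer $n$, where $0<h<12$. In Appendix \ref{appP} we give an input pulse for which, provided $\Gamma_s\geq4\gamma_{01}$,
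\begin{equation}
\eta_{\rm d}\geq\frac{\eta_*}{1+\delta}\Bigl(1-\frac{h^2}{144}\Bigr)^2,\quad
\delta=\frac{\gamma_{01}(\gamma_{01}+\gamma_2)}{(\Gamma_s+\gamma_2)^2-\gamma_{01}^2}.
\label{lower}
\end{equation}
For our rubidium parameters the proviso holds when opd $\geq8$. As $h\to0$ the input amplitude becomes the rising exponential $e^{(\Gamma_i+\gamma_{03})t/2}$.

Let $\eta_{\rm d}^{\max}$ be the supremum over all pumps and inputs. Equations (\ref{bound}) and (\ref{lower}) give our main result,
\begin{equation}
\frac{\eta_*}{1+\delta}\leq\eta_{\rm d}^{\max}\leq\eta_* ,
\label{main}
\end{equation}
and in particular
\begin{equation}
1-\eta_{\rm d}^{\max}=\frac4{d_i}+\frac4{d_s}+O(d^{-2}).
\label{asym}
\end{equation}
The correction $\delta$ comes from the decay of the population in $|1\rangle$ during step (iii). If that level is stable, $\eta_{\rm d}^{\max}=\eta_*$ exactly at every optical depth.

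For up conversion, an extra $\pi$ pulse of pump a at $t=-t_0$ prepares the atoms in $|1\rangle$, and the probes exchange roles. With $w_0=e^{-\gamma_{01}t_0}$ we find
\begin{equation}
\eta_{\rm u}^{\max}\geq\eta_*(w_0d_i,w_0d_s)\bigl(1-e^{-w_0\Gamma_st_0}\bigr)\Bigl(1-\frac{\gamma_{01}^2t_0}{w_0^2\Gamma_i}\Bigr).
\label{up}
\end{equation}
The choice $t_0=3\Gamma_s^{-1}\ln d_s$ shows that Eq.~(\ref{asym}) also holds for up conversion, with remainder $O(d^{-2}\ln d)$. For $\gamma_{01}=0$, the limit $t_0\to\infty$ gives $\eta_{\rm u}^{\max}=\eta_*$.

\begin{table}[t]
\caption{Down conversion efficiency for the rubidium parameters of Sec.~III, evaluated from Eqs.~(\ref{cw}) (with $x=1/4$), (\ref{ceiling}) and (\ref{main}). The optimum found in Ref.~\cite{jk} at opd $=150$ is about $0.92$.}
\label{table}
\begin{ruledtabular}
\begin{tabular}{ccccc}
&\multicolumn{2}{c}{Continuous pumps}&\multicolumn{2}{c}{Arbitrary pumps}\\
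opd&lower&upper&lower&upper\\ \hline
25&0.6834&0.8095&0.8818&0.8895\\
50&0.8192&0.8947&0.9401&0.9423\\
100&0.9029&0.9444&0.9699&0.9705\\
150&0.9336&0.9623&0.9799&0.9802\\
300&0.9659&0.9808&0.9899&0.9900
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{table} compares the results. The efficiency $0.92$, which required opd $=150$ in Ref.~\cite{jk}, is exceeded at opd $=38$. The limit $h\to0$ is not essential. At opd $=150$, Eq.~(\ref{lower}) guarantees $0.976$ for $h=1/2$ and $0.966$ for $h=1$, and both values lie above the ceiling for continuous pumps. At the same depth, Eq.~(\ref{up}) with $t_0=0.1/\gamma_{03}$ gives $\eta_{\rm u}^{\max}\geq0.975$.

\section{Conclusion and discussion}

We have shown that the smallest loss of a diamond converter is $4/d_i+4/d_s$ to leading order. No shaping of the pumps or of the input can lower it, and a sequence of $\pi$ pulses attains it. Conventional converters with continuous pumps lose at least a further $8/\sqrt{d_id_s}$ at this order, because they divide the atoms between the two probe transitions. We have not closed the second-order gap in Eq.~(\ref{main}), and the optimum for continuous pumps is only bracketed by Eqs.~(\ref{ceiling}) and (\ref{cw}).

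These statements concern the four-level, single-pass model with prescribed pumps of unlimited strength. The optimal sequence is matched to one short temporal mode, so Eq.~(\ref{cw}) is the relevant improvement for narrowband photons. In rubidium at opd $=150$, the input lasts $(\Gamma_i+\gamma_{03})^{-1}=0.36$~ns and the reversals are about $0.37h$~ns apart. The transit time of a $6$~mm sample is $0.02$~ns. An experiment on this time scale would also face hyperfine structure, pulse errors, switch losses, and superfluorescence on the briefly inverted pump-a transition, none of which is in the model. At a given optical depth, narrower transitions would slow the whole sequence in proportion.

\appendix

\section{Maxwell-Bloch equations}
\label{appMB}

Let $\rho$ be the density matrix on $(|0\rangle,|1\rangle)$ to zeroth order in the probes. The first-order coherences and the probe couplings form the matrices
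\begin{equation}
X=\begin{pmatrix}\sigma_{03}&\sigma_{13}\\ \sigma_{02}&\sigma_{12}\end{pmatrix},\quad
V=\begin{pmatrix}\sqrt{\Gamma_i}\,u&0\\0&\sqrt{\Gamma_s}\,v\end{pmatrix},
\end{equation}
with rows labeled by $(|3\rangle,|2\rangle)$ and columns by $(|0\rangle,|1\rangle)$. We keep the optical spatial phases in all fields and coherences. The two pumped pairs of levels have Hamiltonians
\begin{equation}
H_l=-\begin{pmatrix}0&\Omega_a^*\\ \Omega_a&\Delta_1\end{pmatrix},\quad
H_u=-\begin{pmatrix}\Delta\omega_i&\Omega_b^*\\ \Omega_b&\Delta_2\end{pmatrix}.
\end{equation}
Here $\Delta_1$, $\Delta_b$ and $\Delta\omega_i$ are the detunings of pump a, pump b and the idler, and $\Delta_2=\Delta\omega_i+\Delta_b$. With $R_l={\rm diag}(0,\gamma_{01})$ and $R_u={\rm diag}(\gamma_{03},\gamma_2)$, the linearized equations of Ref.~\cite{jk} are
\begin{align}
\dot\rho&=-i[H_l,\rho]-\tfrac12\{R_l,\rho\}+\gamma_{01}\rho_{11}|0\rangle\langle0|,\label{rho}\\
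\dot X&=-i(H_uX-XH_l)-\tfrac12(R_uX+XR_l)+iV\rho.\label{X}
\end{align}
Before the input arrives, $X=0$.

\section{Derivation of the upper bounds}
\label{appB}

Define an auxiliary matrix $Y$ on $(|3\rangle,|2\rangle)$, initially zero, by
\begin{equation}
\dot Y=-i[H_u,Y]-\tfrac12\{R_u,Y\}+i(VX^\dagger-XV^\dagger).
\label{Y}
\end{equation}
Equations (\ref{rho}), (\ref{X}) and (\ref{Y}) combine into
\begin{equation}
\dot{\mathcal M}=\mathcal{A}\mathcal{M}+\mathcal{M}\mathcal{A}^\dagger+\gamma_{01}\rho_{11}|0\rangle\langle0|,
\end{equation}
where
\begin{align}
\mathcal M&=\begin{pmatrix}\rho&X^\dagger\\X&Y\end{pmatrix},\nonumber\\
\mathcal A&=\begin{pmatrix}-iH_l-R_l/2&0\\ iV&-iH_u-R_u/2\end{pmatrix}.
\end{align}
The homogeneous evolution has the form $\mathcal M\to\mathcal U\mathcal M\mathcal U^\dagger$. The initial value and the source term are positive semidefinite, so $\mathcal M\geq0$ at all times. Its principal minors give
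\begin{equation}
|\sigma_{03}|^2\leq\rho_{00}Y_{33},\qquad|\sigma_{12}|^2\leq\rho_{11}Y_{22}.
\label{minor}
\end{equation}

The trace of the last term in Eq.~(\ref{Y}) is $2\,{\rm Im}(\sqrt{\Gamma_i}u^*\sigma_{03}+\sqrt{\Gamma_s}v^*\sigma_{12})$. By Eq.~(\ref{field}) its slice average is $-\partial_z\Phi$, where $\Phi=|u_+|^2-|u_-|^2+|v_+|^2-|v_-|^2$. Hence
\begin{equation}
\partial_t\langle{\rm tr}\,Y\rangle+\partial_z\Phi=-\langle\gamma_{03}Y_{33}+\gamma_2Y_{22}\rangle .
\end{equation}
Normalize the incident idler to one photon and integrate over $z$ and $t$. Since ${\rm tr}\,Y\geq0$,
\begin{equation}
1\geq\eta_{\rm d}+T_{\rm d}+\int\!dt\!\int_0^1\!dz\,\langle\gamma_{03}Y_{33}+\gamma_2Y_{22}\rangle .
\label{energy}
\end{equation}

Let $\Delta u_\pm$ be the outgoing minus the incoming idler amplitude in each direction. Equation (\ref{field}) gives
\begin{equation}
\Delta u_\pm=i\sqrt{\Gamma_i}\int_0^1\langle\sigma_{03}e^{\mp ik_iZ}\rangle\,dz .
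\label{du}
\end{equation}
The functions $e^{\pm ik_iZ}$ are orthonormal on a slice. The Cauchy-Schwarz and Bessel inequalities, followed by Eq.~(\ref{minor}) with $\rho_{00}\leq1$, yield
\begin{equation}
\sum_\pm|\Delta u_\pm|^2\leq\Gamma_i\!\int_0^1\!\langle|\sigma_{03}|^2\rangle dz\leq\Gamma_i\!\int_0^1\!\langle Y_{33}\rangle dz .
\label{cs}
\end{equation}
By the triangle inequality, the time integral of the left side is at least $(1-\sqrt{T_{\rm d}})^2$. No signal is incident, so the same steps give $\eta_{\rm d}\leq\Gamma_s\iint\langle Y_{22}\rangle dz\,dt$. Inserting both estimates in Eq.~(\ref{energy}) proves Eq.~(\ref{balance}). For a monochromatic steady state one omits the time integrals and reads photon numbers as fluxes.

Now let $p=\int_0^1\langle\rho_{00}\rangle dz$ be independent of time. For either single direction, Eqs.~(\ref{minor}) and (\ref{du}) give
\begin{equation}
|\Delta u_\pm|^2\leq\Gamma_i\Bigl(\int_0^1\!\langle\sqrt{\rho_{00}Y_{33}}\rangle dz\Bigr)^2\leq p\,\Gamma_i\!\int_0^1\!\langle Y_{33}\rangle dz .
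\end{equation}
The signal obeys the same estimate with $1-p$ in place of $p$. Dropping the uncollected outputs from Eq.~(\ref{energy}), we recover Eq.~(\ref{balance}) with depths $pd_i$ and $(1-p)d_s$, as stated in Sec.~III. If $\rho_{00}$ is uniform within each slice, the Cauchy-Schwarz inequality in $z$ with weight $\rho_{00}$, followed by Bessel's inequality, puts the factor $p$ in the last member of Eq.~(\ref{cs}) itself. Both directions may then be counted.

\section{Backward parametric coupling}
\label{appCW}

Under the condition (\ref{match}), a position-dependent rephasing of the levels removes all optical phases from the equations for $u_+$ and $v_-$. The other two probe modes are not excited. Fix $0<x<1$ and define $y$ and $\kappa$ by
\begin{equation}
\Gamma_i(1-x)(1-y)=\Gamma_sxy=\kappa .
\label{kappa}
\end{equation}
Choose $\Omega_a=\Lambda\sqrt{x(1-x)}$, $\Omega_b=-\Lambda\sqrt{y(1-y)}$, $\Delta_1=\Lambda(2x-1)$, $\Delta_b=\Lambda(1-2y)$ and $\Delta\omega_i=\Lambda(x+y)$. Then
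\begin{align}
H_l&=\Lambda(1-|\ell\rangle\langle\ell|)-\Lambda x,\nonumber\\
H_u&=-\Lambda(1-|m\rangle\langle m|)-\Lambda x,
\end{align}
with $|\ell\rangle=\sqrt{1-x}\,|0\rangle+\sqrt x\,|1\rangle$ and $|m\rangle=\sqrt{1-y}\,|3\rangle+\sqrt y\,|2\rangle$.

As $\Lambda\to\infty$ the steady state of Eq.~(\ref{rho}) commutes with $|\ell\rangle\langle\ell|$. Decay empties $|\ell\rangle$ at rate $\gamma_{01}x^2$ and fills it from the orthogonal state at rate $\gamma_{01}(1-x)^2$. Thus $\rho|\ell\rangle=w|\ell\rangle$ with $w=(1-x)^2/[(1-x)^2+x^2]$.

The map $X\mapsto H_uX-XH_l$ is Hermitian, with eigenvalues $0,-\Lambda,-\Lambda,-2\Lambda$ and null vector $|m\rangle\langle\ell|$. The damping in Eq.~(\ref{X}) is positive definite, so the stationary $X$ is bounded by a $\Lambda$-independent multiple of $\|V\|$. It follows that $X=\xi|m\rangle\langle\ell|+O(\Lambda^{-1})$. In the limit, the matrix element of Eq.~(\ref{X}) between $\langle m|$ and $|\ell\rangle$ gives
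\begin{equation}
\xi=\frac{2iw\sqrt\kappa\,(u_++v_-)}{\bar\gamma},
\end{equation}
where $\bar\gamma=(1-y)\gamma_{03}+y\gamma_2+x\gamma_{01}$. Equation (\ref{field}) becomes
\begin{equation}
\partial_zu_+=-\partial_zv_-=-C(u_++v_-),\qquad C=2w\kappa/\bar\gamma .
\end{equation}
The sum $S=u_++v_-$ is constant. With $v_-(1)=0$ we obtain $v_-(0)=-CS$ and $u_+(0)=(1+C)S$. This boundary-value problem has a unique solution, which is therefore the limit of the solutions at finite $\Lambda$. Up conversion follows by symmetry. Eliminating $y$ and $\kappa$ with Eq.~(\ref{kappa}) gives Eq.~(\ref{cw}).

\section{Efficiency of the pulse sequence}
\label{appP}

\subsection{Reduction to one coherence}

An instantaneous pump pulse acts as $X\to U_uXU_l^\dagger$ and $\rho\to U_l\rho U_l^\dagger$. A $\pi$ pulse with local phase $\alpha=\mathbf q\cdot\mathbf r+\alpha_0$ has
\begin{equation}
U=i\begin{pmatrix}0&e^{-i\alpha}\\ e^{i\alpha}&0\end{pmatrix}.
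\end{equation}
Two such pulses of pump b, with wave vectors $\mathbf q,\mathbf q'$ and constant phases differing by $\pi$, multiply $\sigma_{03}$ by $e^{i(\mathbf q-\mathbf q')\cdot\mathbf r}$ and $\sigma_{12}$ by its conjugate. They leave $\rho$ unchanged. The difference $\mathbf q-\mathbf q'$ can be any vector of length at most $2k_b$, so finitely many pairs produce any required shift. In rubidium a reversal takes two pairs for the idler and one for the signal. A $\pi$ pulse of each pump interchanges $\rho_{00}$ with $\rho_{11}$, and interchanges $\sigma_{03}$ with $\sigma_{12}$ up to a plane-wave factor that can be adjusted in the same way.

Between pulses $\rho$ is diagonal and $X$ has one nonzero element. Let $\nu(t)=\pm1$ be the current direction. For $t<0$ we have $\rho_{00}=1$ and $\sigma_{03}=P(z,t)e^{i\nu k_iZ}$. For $t>0$ we have $\rho_{11}=e^{-\gamma_{01}t}$ and $\sigma_{12}=P(z,t)e^{i\nu k_sZ}$. The envelope $P$ is continuous in time.

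Write $J_+P=\int_0^zP\,dz'$ and $J_-P=\int_z^1P\,dz'$, and let $(\cdot,\cdot)$ be the inner product on $L^2(0,1)$. Eliminating the fields gives, for $t<0$ and $t>0$ respectively,
\begin{align}
\dot P&=-\tfrac12\gamma_{03}P-\Gamma_iJ_\nu P+i\sqrt{\Gamma_i}\,u_{\rm in},\nonumber\\
\dot P&=-\tfrac12(\gamma_{01}+\gamma_2)P-\Gamma_se^{-\gamma_{01}t}J_\nu P .
\label{P}
\end{align}
The signal output is $i\sqrt{\Gamma_s}\,(1,P)$.

We split $J_\pm=\frac12\Pi\pm K$, where $\Pi$ projects on the constant function $1$ and $K$ has the antisymmetric kernel $\frac12{\rm sgn}(z-z')$. The operator $e^{\theta K}$ is real and orthogonal. Since $K1=z-\frac12$, we have $\|e^{\theta K}1-1\|^2\leq\theta^2/12$. The even function $f(\theta)=(1,e^{\theta K}1)$ therefore satisfies
\begin{equation}
|f(\theta)|\leq1,\qquad f(\theta)\geq1-\theta^2/24 .
\label{f}
\end{equation}

Put $\theta(\tau)=\int_0^\tau\nu\,d\tau'$ and $\phi(\tau)=e^{\theta K}1$. By the choice of reversal times, $|\theta|$ is the distance from $\tau$ to the nearest multiple of $h$. Substitute $P=iDe^{-\theta K}\chi$, with $D=e^{-\gamma_{03}t/2}$ for $t<0$ and $D=e^{-(\gamma_{01}+\gamma_2)t/2}$ for $t>0$. Both of Eqs.~(\ref{P}) become
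\begin{equation}
\frac{d\chi}{d\tau}=\bigl(F-\tfrac12A\bigr)\phi,\qquad A=(\phi,\chi),
\label{chi}
\end{equation}
where $F=u_{\rm in}/(D\sqrt{\Gamma_i})$ for $\tau<0$ and $F=0$ afterwards. With $\epsilon=4/d_i$ and $\tau_\infty=\Gamma_s/\gamma_{01}$, the photon numbers are
\begin{equation}
N_{\rm in}=\int_{-\infty}^0\!e^{-\epsilon\tau}|F|^2d\tau,\quad
N_{\rm out}=\int_0^{\tau_\infty}\!e^{-\gamma_2t}|A|^2d\tau .
\end{equation}
We abbreviate $f_{\tau\tau'}=(\phi(\tau),\phi(\tau'))=f(\theta(\tau)-\theta(\tau'))$.

\subsection{Down conversion}

Let $\beta=\frac12+\epsilon$, and let $G_-(\tau)=\beta e^{\beta\tau}$, a probability density on $\tau<0$. We choose the input
\begin{equation}
F(\tau)=G_-(\tau)+\frac12\int_{-\infty}^\tau f_{\tau\tau'}G_-(\tau')\,d\tau' .
\end{equation}
Then $\chi(\tau)=\int_{-\infty}^\tau G_-\phi\,d\tau'$ solves Eq.~(\ref{chi}) for $\tau\leq0$. By Eq.~(\ref{f}), $|F|\leq(1+\epsilon)e^{\beta\tau}$, so
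\begin{equation}
N_{\rm in}\leq1+4/d_i .
\label{Nin}
\end{equation}

For $\tau>0$, integration of Eq.~(\ref{chi}) gives
\begin{equation}
A(\tau)+\frac12\int_0^\tau f_{\tau\tau'}A(\tau')\,d\tau'=\int_{-\infty}^0f_{\tau\tau'}G_-(\tau')\,d\tau' .
\label{volterra}
\end{equation}
Set $\mu=\Gamma_s+2\gamma_2$ and define a probability density on $0<\tau<\tau_\infty$ by $G_+d\tau=\frac12\mu e^{-\mu t/2}dt$. Multiplying Eq.~(\ref{volterra}) by $G_+$ and integrating, we find
\begin{equation}
\int_0^{\tau_\infty}\!MA\,d\tau=I\equiv\iint G_+(\tau)f_{\tau\tau'}G_-(\tau')\,d\tau\,d\tau' ,
\end{equation}
where $M(\tau)=G_+(\tau)+\frac12\int_\tau^{\tau_\infty}f_{\tau\tau'}G_+(\tau')d\tau'$. The Cauchy-Schwarz inequality yields
\begin{equation}
N_{\rm out}\geq I^2/Q,\qquad Q=\int_0^{\tau_\infty}e^{\gamma_2t}M^2d\tau .
\label{Nout}
\end{equation}

To estimate $Q$, note that $|M|\leq\frac12e^{-\mu t/2}(1+\mu e^{\gamma_{01}t}/\Gamma_s)$. With $B=\Gamma_s+\gamma_2$, integration over $t$ gives
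\begin{align}
Q&\leq\frac1{4\Gamma_s}\left[\frac{\mu^2}{B-\gamma_{01}}+\frac{2\mu\Gamma_s}{B}+\frac{\Gamma_s^2}{B+\gamma_{01}}\right]\nonumber\\
&=\frac B{\Gamma_s}\left[1+\frac{\gamma_{01}\gamma_2+\gamma_{01}^2(B^2+\gamma_2^2)/(2B^2)}{B^2-\gamma_{01}^2}\right]\nonumber\\
&\leq(1+4/d_s)(1+\delta).
\label{Q}
\end{align}

To estimate $I$, let $E_\pm$ denote the average with density $G_\pm$. Equation (\ref{f}) gives
\begin{equation}
I\geq1-\tfrac1{24}\bigl(E_+[\theta^2]+E_-[\theta^2]-2E_+[\theta]E_-[\theta]\bigr).
\label{I}
\end{equation}
Changing the direction selected in step (ii) changes the sign of $\theta$ for all $\tau>0$. We select it so that $E_+[\theta]E_-[\theta]\geq0$.

Both densities are convex on their half-lines. Indeed $G_-$ is an exponential, as is $G_+$ when $\gamma_{01}=0$. Otherwise $G_+\propto(1-\tau/\tau_\infty)^{\mu/(2\gamma_{01})-1}$, extended by zero, and the exponent is at least $1$ because $\Gamma_s\geq4\gamma_{01}$.

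On each interval $[nh,(n+1)h]$, the function $\theta^2-h^2/12$ has zero mean and is symmetric about the midpoint. It is therefore orthogonal to all affine functions. It is positive between its two zeros and negative outside them. A convex function minus its chord through those two points has the opposite sign pattern. Hence $\int(\theta^2-h^2/12)G_\pm d\tau\leq0$ on every interval, and $E_\pm[\theta^2]\leq h^2/12$.

Equation (\ref{I}) now gives $I\geq1-h^2/144$. Together with Eqs.~(\ref{Nin}), (\ref{Nout}) and (\ref{Q}), this proves Eq.~(\ref{lower}). The map from input to output is a linear contraction by Eq.~(\ref{bound}). Truncating the sequence to a sufficiently long finite time therefore costs arbitrarily little.

\subsection{Up conversion}

Now $\rho_{11}=w_0e^{-\gamma_{01}t}$ for $-t_0<t<0$, and $\rho_{00}=1-(1-w_0)e^{-\gamma_{01}t}$ for $t>0$. We run the clock at the rates $\Gamma_s\rho_{11}$ and $\Gamma_i\rho_{00}$ in the two stages. The equation for $e^{\theta K}P$ and the output amplitude then depend on $h$ only through $\phi$, which tends uniformly to $1$ as $h\to0$. On any finite time interval, the solution converges to a $z$-independent envelope that obeys
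\begin{align}
\dot P&=-\tfrac12(\gamma_{01}+\gamma_2+\Gamma_s\rho_{11})P+i\sqrt{\Gamma_s}\,\rho_{11}v_{\rm in},\nonumber\\
\dot P&=-\tfrac12(\gamma_{03}+\Gamma_i\rho_{00})P
\end{align}
in the two stages. The efficiency of this limiting system is thus a lower bound on $\eta_{\rm u}^{\max}$.

Take $v_{\rm in}$ proportional to the kernel that maps it to $P(0)$. Using $\rho_{11}e^{-\gamma_{01}|t|}=w_0$ and $|\tau|\geq w_0\Gamma_s|t|$, we obtain
\begin{align}
\frac{|P(0)|^2}{N_{\rm in}}&=w_0\int_{\tau(-t_0)}^0e^{-\gamma_2|t|-|\tau|}d\tau\nonumber\\
&\geq\frac{w_0^2\Gamma_s}{w_0\Gamma_s+\gamma_2}\bigl(1-e^{-w_0\Gamma_st_0}\bigr).
\end{align}
For $t>0$ we have $\rho_{00}\leq w_0+\gamma_{01}^2t_0t$, and so
\begin{align}
\frac{N_{\rm out}}{|P(0)|^2}&\geq\Gamma_i\int_0^\infty e^{-(w_0\Gamma_i+\gamma_{03})t}\bigl(1-\tfrac12\Gamma_i\gamma_{01}^2t_0t^2\bigr)dt\nonumber\\
&\geq\frac{\Gamma_i}{w_0\Gamma_i+\gamma_{03}}\Bigl(1-\frac{\gamma_{01}^2t_0}{w_0^2\Gamma_i}\Bigr).
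\end{align}
The product of these two estimates is Eq.~(\ref{up}).

\end{document}
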